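\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\Wr}{Wr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}

\title{Large degeneracies force superintegrability for separable rational potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degeneracies of $n$-dimensional Hamiltonians that separate in cartesian coordinates, with rational potentials of quadratic growth, are shown to obey a gap law. Either the multiplicity of the level $E$ is $O(E^{n-3/2+\delta})$ for every $\delta>0$, or all the one-dimensional constituents are rational extensions of the harmonic or radial oscillator with commensurate frequencies. In the second case the multiplicities reach the order $E^{n-1}$, the system is maximally superintegrable, and each level carries a single irreducible representation of the algebra of integrals. In the plane, a degeneracy exceeding $E^{1/2+\delta}$ on infinitely many levels is therefore never accidental. No integral of motion, ladder operator or formula for the energies is assumed.
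\end{abstract}

\section{INTRODUCTION}

Since the work of Fock on the hydrogen atom \cite{fock} and of Jauch and Hill on the anisotropic oscillator \cite{jauch}, a systematic degeneracy of energy levels has been read as the sign of a hidden symmetry. The theory of superintegrable systems (see Ref.~\cite{mpw} for a review) makes one direction of this principle precise: noncommuting integrals of motion produce degenerate levels. Its classification results accordingly start from the integrals. For systems separable in cartesian coordinates, one either solves the determining equations for an integral of given order \cite{gravel,elw} or assembles the integral from one-dimensional operator algebras \cite{marquette,msw}.

Many explicit examples come from rational extensions of the harmonic and radial oscillators \cite{dubov,odake,ggm}, whose eigenstates involve exceptional orthogonal polynomials. Marquette and Quesne \cite{mq13} found ladder operators for the extension related to type III Hermite polynomials and used them to recover the complete spectra of two planar systems. In their treatment a level generally splits into several irreducible representations of the polynomial algebra. Multi-step extensions and further ladder operators were studied in Refs.~\cite{mq14,cp,ggmm}.

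Much less is known in the opposite direction. Does a large degeneracy imply that integrals exist, and do they then explain all of it? A classification requires some rigidity of the potential. Indeed, the oscillator has an infinite-dimensional family of smooth isospectral deformations \cite{mt,mielnik}, and a sum of such deformations is as degenerate as the isotropic oscillator. Rationality is a natural hypothesis, used by Chalykh and Veselov \cite{cv} in their question on equidistant spectra in one dimension. The characterizations of rational extensions in Refs.~\cite{oblomkov,ggm,zhou} assume trivial monodromy or polynomial eigenfunctions, which are conditions on the wavefunctions. Inverse results for clustered spectra \cite{zelditch,guw} rest on asymptotic expansions, whereas exact coincidences of levels are also sensitive to corrections smaller than every power of the energy.

Here we answer both questions for separable potentials $V_1(x_1)+\cdots+V_n(x_n)$ with rational $V_i$ of quadratic growth. The hypothesis concerns multiplicities only, and says nothing about where the levels lie. We prove that if infinitely many levels $E$ have multiplicity larger than $E^{n-3/2+\delta}$ for some $\delta>0$, then every $V_i$ is a rational extension and the frequencies are commensurate. We then show that such a system is maximally superintegrable and that its integrals act irreducibly on every level. Thus the systems of Ref.~\cite{mq13} and their multi-step relatives are the only strongly degenerate ones in the class.

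In two dimensions the proof represents the states of a given level as lattice points on an analytic curve. By an argument of Jarn\'{\i}k \cite{jarnik}, many lattice points require many inflection points. We continue the curvature to complex energies and show that many inflection points force an exact identity among Stokes multipliers, which in turn determines the potentials. The use of Stokes multipliers as entire functions of the energy follows Sibuya \cite{sibuya} and Voros \cite{voros}. Our construction of intertwining operators from them is a version of the Schlesinger transformations of Jimbo and Miwa \cite{jm}.

Section~II contains the one-dimensional tools: exact counting functions, a criterion for their linearity, and ladder operators. The main theorem is stated and proved in Sec.~III, where it is also illustrated. Its scope is discussed in Sec.~IV.

\section{COUNTING FUNCTIONS AND LADDER OPERATORS IN ONE DIMENSION}

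Let $H=-d^2/dx^2+V(x)$ act on $I$, which is the line or an open half-line. We say that $H$ is of \emph{oscillator type} if the following conditions hold.
\begin{itemize}
\item $V$ is real and analytic on $I$. For large $|x|$ it agrees with a function that is meromorphic at $x=\infty$ and behaves there as $\omega^2x^2$, with $\omega>0$.
\item If $I$ has a finite end $b$, then $V$ is meromorphic at $b$ and $V=\ell_b(\ell_b+1)(x-b)^{-2}+O(|x-b|^{-1})$ with $\ell_b\ge-1/2$. The boundary condition is $\psi=O(|x-b|^{\ell_b+1})$.
\end{itemize}
The main examples are rational potentials, but rationality is not assumed. The spectrum is discrete, simple and bounded below. Affine changes of $x$ and of the energy bring $H$ to the normal form
\begin{equation}
V(x)=x^2+O(1/x),\qquad I=\R\quad\text{or}\quad I=(b,\infty),
\end{equation}
which is used throughout this section.

For real $\ell$, the radial oscillator $H^0=-d^2/dx^2+x^2+\ell(\ell+1)/x^2$ has the Laguerre solutions
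\begin{equation}
u_j=x^{-\ell}e^{-x^2/2}L_j^{(-\ell-1/2)}(x^2),\qquad v_j=x^{-\ell}e^{x^2/2}L_j^{(-\ell-1/2)}(-x^2),
\end{equation}
$j=0,1,\ldots$, with energies $4j+1-2\ell$ and $-(4j+1-2\ell)$, respectively. We call $H$ a \emph{rational extension} if, in normal form, $I=\R$ or $I=(0,\infty)$ and
\begin{equation}
V(x)=x^2+\frac{\ell(\ell+1)}{x^2}-2\frac{d^2}{dx^2}\log\Wr(f_1,\ldots,f_N)+\text{const}. \label{ext}
\end{equation}
Here $N\ge0$ and the $f_i$ are chosen among the $u_j$ and $v_j$ with distinct energies. The potential of Ref.~\cite{mq13} has $\ell=0$, $N=1$ and $f_1=v_{m/2}$.

We write $W(f,g)=fg'-f'g$ and
\begin{equation}
k=\sqrt E,\qquad \lambda=e^{i\pi(E+1)/4},\qquad q=\lambda^2 .
\end{equation}
An estimate holds \emph{in $\Sigma_\pm$} if, for each $\delta>0$, it holds uniformly as $E\to\infty$ in $|\arg(\pm E)|\le\pi-\delta$. The letters $c$ and $C$ denote positive constants.

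\subsection{Stokes multipliers}

Choose $R_0$ so that $V$ is holomorphic for $R_0<|x|<\infty$, with $R_0>|b|$ on a half-line. Let $x_0$ be any number larger than $R_0$. For $j\in\Z$ put $t=e^{-ij\pi/2}x$ and $\kappa^2=-(-1)^jE$. Then $Hy=Ey$ becomes
\begin{equation}
y_{tt}=(t^2+\kappa^2+w(t))\,y,\qquad w(t)=O(1/t).
\end{equation}
By the standard theory of irregular singular points, there is a unique solution $y_j(x,E)$ on the Riemann surface of $\log x$ over $|x|>R_0$ such that
\begin{equation}
y_j\sim t^{-(\kappa^2+1)/2}e^{-t^2/2},\qquad t\to\infty,\quad|\arg t|<3\pi/4. \label{sub}
\end{equation}
It is entire in $E$, and $y_{-j}(x,E)=\overline{y_j(\bar x,\bar E)}$.

\begin{lemma}\label{wkb}
The functions $y_j$ and $y_j'$ have order at most one in $E$. Put $G(\kappa)=\kappa^{-1/2}e^{\kappa^2/4}(2/\kappa)^{\kappa^2/2}$. At $t=x_0$ and at $t=x_0e^{\pm i\pi/2}$, as $\kappa\to\infty$ in $|\arg\kappa|\le\pi/2-\delta$,
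\begin{equation}
y_j=G(\kappa)e^{-\kappa t}\Bigl[1+O\Bigl(\tfrac{\log|\kappa|}{|\kappa|}\Bigr)\Bigr],\qquad
\partial_ty_j=-\kappa G(\kappa)e^{-\kappa t}\Bigl[1+O\Bigl(\tfrac{\log|\kappa|}{|\kappa|}\Bigr)\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Put $f=t^2+\kappa^2$ and $\xi=\int_0^t\sqrt f\,dt$. On the horizontal ray from the given point to $+\infty$, and for large $\kappa$, we have $|f|\ge c(|t|^2+|\kappa|^2)$ and $\operatorname{Re}\sqrt f>0$. The Liouville--Green theorem \cite[Chap.~6, Thm.~11.1]{olver} therefore gives a decaying solution approximated by $f^{-1/4}e^{-\xi}$. Its relative error, and that of its derivative, are bounded by a constant times
\[
\int\bigl(|f|^{-3/2}+|w|\,|f|^{-1/2}\bigr)|dt|=O(\log|\kappa|/|\kappa|).
\]
As $t\to\infty$ we have $\xi=t^2/2+\kappa^2/4+(\kappa^2/2)\log(2t/\kappa)+o(1)$, which fixes the normalization. For fixed $t$ we have $\xi=\kappa t+O(1/\kappa)$. This proves the asymptotics.

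For arbitrary large $E$, the same approximation on the real ray $t\ge C|E|^{1/2}$ bounds the Cauchy data at its initial point by $\exp(C|E|\log|E|)$. By Gronwall's inequality, returning to a fixed point costs at most $\exp(C|E|)$.
\end{proof}

Equation~(\ref{sub}) yields $W(y_0,y_{\pm1})=2\lambda^{\pm1}$ and $W(y_{\pm1},y_{\pm2})=2\lambda^{\mp1}$. Define the entire functions
\begin{equation}
s_0=\tfrac i2W(y_1,y_{-1}),\qquad s_{\pm1}=\tfrac12W(y_0,y_{\pm2}),\qquad Z=\tfrac12W(y_2,y_{-2}).
\end{equation}
Taking Wronskians, one checks that
\begin{equation}
y_1-qy_{-1}=-i\lambda s_0y_0,\qquad y_{\pm2}=\lambda^{\mp1}s_{\pm1}y_{\pm1}-\lambda^{\mp2}y_0, \label{stokes}
\end{equation}
and hence
\begin{equation}
Z=qs_1-q^{-1}s_{-1}-is_0s_1s_{-1}. \label{Z}
\end{equation}
Now let $\kappa=\sqrt{-E}$. Lemma~\ref{wkb}, applied at $x=x_0$ and at $x=\pm ix_0$, gives
\begin{equation}
\begin{split}
&s_0\sim kG(k)^2\quad\text{in }\Sigma_+,\\
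&s_{\pm1}\sim\kappa G(\kappa)^2,\qquad Z=O\bigl(|G(\kappa)|^2e^{C|\kappa|}\bigr)\quad\text{in }\Sigma_-.
\end{split}\label{sas}
\end{equation}
For the last bound, $y_{\pm2}$ is carried from $\pm ix_0$ to $x_0$ along a fixed arc, at the cost of a factor $e^{C|\kappa|}$.

For $H^0$ we have $y_0^0=x^{-1/2}W_{E/4,(2\ell+1)/4}(x^2)$, and Whittaker's connection formula gives
\begin{equation}
s_0^0(E)=s^0_{\pm1}(-E)=\frac{2\pi}{\Gamma\bigl(\frac{E+2\ell+3}4\bigr)\Gamma\bigl(\frac{E-2\ell+1}4\bigr)},\qquad
s_0^0s_1^0=2\cos\frac{\pi E}2-2\sin\pi\ell. \label{model}
\end{equation}

\subsection{Exact counting functions}

Put $\eta=e^{L|\operatorname{Im}k|}|k|^{-1}\log^2|k|$, where $L$ is a sufficiently large constant.

On a half-line, set $d=1$ and $\chi=kb+\pi\ell_b/2$. Let $\varphi(x,E)$ be the solution with $\varphi\sim(x-b)^{\ell_b+1}$ at $b$. It is entire in $E$. Comparison with Bessel functions \cite[Lemma~2.2]{kst} gives, in $\Sigma_+$,
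\begin{equation}
\begin{split}
\varphi(x_0)&=c_bk^{-\ell_b-1}[\sin(kx_0-\chi)+O(\eta)],\\
\varphi'(x_0)&=c_bk^{-\ell_b}[\cos(kx_0-\chi)+O(\eta)],
\end{split}
\end{equation}
with a constant $c_b>0$. We define
\begin{equation}
\cF(z,E)=W(\varphi,\,y_1-zy_{-1}),\qquad D=W(\varphi,y_0),\qquad F=\frac{\cF}{c_bk^{-\ell_b}G(k)}.
\end{equation}

On the line, set $d=2$ and $\chi=0$. Let $y_j^L(x)$ be the solution $y_j$ for the potential $V(-x)$, evaluated at $-x$, and let $s_0^L$ be the multiplier $s_0$ of that potential. Continuing all solutions along the real axis, we define
\begin{equation}
\cF(z,E)=W(y_1-zy_{-1},\,y^L_1-zy^L_{-1}),\qquad D=W(y_0,y_0^L),\qquad F=\frac{\cF}{2ikG(k)^2}.
\end{equation}
The transfer matrix across $[-x_0,x_0]$, acting on $(\psi,\psi'/k)$, differs from that of the free equation by $O(\eta)$.

In both cases $\cF$ is a polynomial of degree $d$ in $z$ with entire coefficients, and the zeros of $D$ are the levels of $H$. Equation~(\ref{stokes}) gives
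\begin{equation}
\cF(q,E)=-i\lambda s_0D\quad(d=1),\qquad \cF(q,E)=-qs_0s_0^LD\quad(d=2). \label{det}
\end{equation}
Lemma~\ref{wkb} gives, coefficient by coefficient,
\begin{equation}
F(z,E)=e^{-i\chi}z^d-e^{i\chi}+O(\eta)\qquad\text{in }\Sigma_+. \label{Fas}
\end{equation}

For $|\operatorname{Im}k|\le1$ and $\operatorname{Re}k$ large, $F(\cdot,E)$ thus has $d$ simple roots $e^{i\theta(E)}$, holomorphic in $E$. We have $\theta=2\chi+O(\eta)$ if $d=1$, and $\theta=O(\eta)$ or $\pi+O(\eta)$ if $d=2$. For real $E$, complex conjugation shows that $z\mapsto1/\bar z$ preserves the set of roots. It must fix each root, so $\theta$ is real. We call
\begin{equation}
\nu(E)=\frac{E+1}4-\frac{\theta(E)}{2\pi}
\end{equation}
the \emph{counting functions} of $H$; there are $d$ of them. By Eqs.~(\ref{sas}) and (\ref{det}), \emph{a large real $E$ is a level if and only if one of the counting functions is an integer at $E$}. Cauchy's estimates on discs of radius $c\sqrt E$ give
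\begin{equation}
\nu'=\tfrac14+O(E^{-1/2}),\qquad \nu''=O(E^{-3/2}\log^2E). \label{nu}
\end{equation}
In particular, $H$ has $O(E)$ levels below $E$.

\subsection{Linear counting functions and rational extensions}

We need two lemmas. The first is a form of Carlson's theorem that is uniform over a family of functions.

\begin{lemma}\label{zeros}
Let $1/2<\beta<1$, $R>0$, $S=\{|\arg(E-R)|<\pi/(2\beta)\}$ and $\rho_j\to\infty$. Let $g_j$ be holomorphic in $S\cap\{|E-R|<\rho_j\}$, with $|g_j|\le Ce^{C|E|^{1/2}}$ and $C$ independent of $j$. Suppose that $g_j$ has at least $n_j$ zeros in $[R+1,R+3\rho_j/4]$, where $n_j/\rho_j^\beta\to\infty$. Then $g_j\to0$ locally uniformly in $S$.
\end{lemma}

\begin{proof}
The variable $w=(E-R)^\beta$ ranges over the right half-disc of radius $T=\rho_j^\beta$. Since $1/(2\beta)<1$, the functions $g_j\exp[-C'(1+w)^{1/(2\beta)}]$ are uniformly bounded for a suitable $C'$. The map $\zeta=w/(1-w^2/T^2)$ sends the half-disc conformally onto $\operatorname{Re}\zeta>0$, and sends the zeros to points $\zeta_i\in[1,C''T]$. By the maximum principle, our bounded functions are at most a constant times $\prod_i|\zeta-\zeta_i|/|\zeta+\zeta_i|$. For $E$ in a compact subset of $S$, each factor is at most $1-c/T$. The product is therefore at most $e^{-cn_j/T}$.
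\end{proof}

In particular, a single function in $S$ with this growth vanishes identically if its real zeros have positive upper density.

\begin{lemma}\label{inter}
Let $H$ and $H^\flat$ have potentials $x^2+O(1/x)$ that are meromorphic at infinity and analytic on an interval $J$ unbounded above. Let $h\in2\Z$, and suppose that $s_0(E+h)/s_0^\flat(E)=p(E)/r(E)$ with polynomials $p$ and $r$. Then there is a differential operator $A$, with analytic coefficients on $J$, such that $HA=A(H^\flat+h)$ and
\begin{equation}
Ay_0^\flat(E)=e^{i\pi h/4}p(E)\,y_0(E+h),\qquad Ay_1^\flat(E)=r(E)\,y_1(E+h). \label{act}
\end{equation}
\end{lemma}

\begin{proof}
Since $W(y_0^\flat,y_1^\flat)=2\lambda\ne0$, Eq.~(\ref{act}) defines a linear map between solution spaces for every $E$. Its matrix $T(x,E)$ on Cauchy data at $x$ is analytic in $x\in J$, and for large $x$ it is entire of order at most one in $E$.

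By Eq.~(\ref{stokes}) and $q(E+h)=(-1)^{h/2}q(E)$, the map sends $y^\flat_{-1}(E)$ to $(-1)^{h/2}r(E)y_{-1}(E+h)$. Compute $T$ in the basis $y_{\pm1}^\flat$, using Lemma~\ref{wkb} at a large real $x$. The factors $e^{\pm ikx}$ cancel, and $G(\sqrt{E+h})/G(\sqrt E)=O(|E|^{-h/4})$. Hence $T=O(|E|^M)$ in $|\arg E|\le3\pi/4$, with $M$ independent of $x$. The Phragm\'en--Lindel\"of principle extends this bound to the remaining sector. So $T$ is a polynomial in $E$ of degree at most $M$, first for large $x$ and then, by analyticity, on all of $J$.

Write its first row as $\sum_j(\alpha_j(x),\beta_j(x))E^j$ and put $A=\sum_j(\alpha_j+\beta_j\,d/dx)(H^\flat)^j$. Then Eq.~(\ref{act}) holds. The operator $HA-A(H^\flat+h)$ annihilates $y_0^\flat(E)$ for all $E$, so it is zero.
\end{proof}

\begin{proposition}\label{flat}
One of the counting functions of $H$ satisfies $\nu''\equiv0$ if and only if $H$ is a rational extension. In that case all of them do, and $s_0(E+4/d)/s_0(E)$ is rational. Moreover, there is a constant $\varepsilon$ with $|\varepsilon|=1$ such that the levels are exactly the solutions of
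\begin{equation}
q(E)^d=\varepsilon^d,\qquad s_0(E)\ne0. \label{levels}
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\nu''\equiv0$. Then $\theta$ is linear and $O(\sqrt E)$, hence constant. On a half-line this forces $b=0$. The number $\varepsilon=e^{i\theta}$ equals $\pm1$ on the line, and in both cases the entire function $\cF(\varepsilon,E)$ vanishes identically. We determine $V$ in three steps.

\emph{Step 1: negative energies.} The solutions of $q(E)=\varepsilon$ form a two-sided real progression of step $4$. Below the ground state, $D\ne0$. By Eq.~(\ref{det}), $s_0$ (on the line, $s_0s_0^L$) vanishes at all sufficiently negative points of the progression. Reflecting $x$ if necessary, we may assume that $s_0$ vanishes on a subset of these points of positive upper density. By Eq.~(\ref{Z}), so does $Z-\varepsilon s_1+\varepsilon^{-1}s_{-1}$. After division by $G(\kappa)^2$, this function is $O(e^{C|E|^{1/2}})$ in $\Sigma_-$. Lemma~\ref{zeros}, in the variable $-E$, shows that it is identically zero. Equation~(\ref{Z}) now reads
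\begin{equation}
is_0s_1s_{-1}=(q-\varepsilon)\Bigl(s_1+\frac{s_{-1}}{q\varepsilon}\Bigr). \label{key}
\end{equation}

\emph{Step 2: divisibility.} At a real point, $s_1$ and $s_{-1}$ vanish to the same order, because $s_{-1}(E)=\overline{s_1(\bar E)}$. At a nonreal point we have $q\ne\varepsilon$. If the two orders differed there, the right-hand side of Eq.~(\ref{key}) would vanish exactly to the smaller order, and the left-hand side to a higher one. Hence $s_1/s_{-1}$ is entire and has no zeros. It has finite order and tends to $1$ in $\Sigma_-$, so it equals $1$. For any real $\ell$ with $e^{i\pi\ell}=\varepsilon$, Eqs.~(\ref{key}) and (\ref{model}) then give
\begin{equation}
s_0s_1=2\cos\frac{\pi E}2-2\sin\pi\ell=s_0^0s_1^0 .
\end{equation}
In particular, $s_0$ and $s_1$ have only real zeros.

\emph{Step 3: the potential.} By Eq.~(\ref{sas}), we may take $\ell$ so large that $s_0$ has no zero on $(2\ell-1,\infty)$ and $s_1$ has none on $(-\infty,1-2\ell)$. The same is true of $s_0^0$ and $s_1^0$. All zeros and poles of
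\[
s_0/s_0^0=s_1^0/s_1
\]
thus lie in $[1-2\ell,2\ell-1]$. By Eq.~(\ref{model}) they are simple, the zeros being among the energies of the $u_j$ and the poles among those of the $v_j$. This quotient has finite order and tends to $1$ in $\Sigma_+$. It is therefore $p/r$, with coprime monic polynomials of the same degree $m$.

Apply Lemma~\ref{inter} with $H^\flat=H^0$ and $h=0$. As $E\to+\infty$ we have $Ay_1^0\sim E^my_1^0$, so $A$ has order $2m$ and leading coefficient $(-1)^m$. It annihilates $y_0^0$ at the zeros of $p$ and $y_1^0$ at the zeros of $r$. These are multiples of $2m$ functions $f_i$ of the form $u_j$ or $v_j$, with distinct energies. Consequently
\[
A\psi=(-1)^m\Wr(f_1,\ldots,f_{2m},\psi)/\Wr(f_1,\ldots,f_{2m}).
\]
Comparing the terms of order $2m$ in $HA=AH^0$ gives Eq.~(\ref{ext}) for large $x$, and hence on $I$. The resulting potential is even, so the possible reflection in Step~1 is immaterial. Finally, $s_0=(p/r)s_0^0$, and $\ell$ is an integer when $d=2$. Equation~(\ref{model}) then shows that $s_0(E+4/d)/s_0(E)$ is rational.

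\emph{The converse.} Let $H$ be a rational extension. Its potential is even. For all but finitely many $E$, its solutions are images of solutions of $H^0$ under the Darboux--Crum operator \cite{crum}, which has rational coefficients. They are therefore meromorphic on the Riemann surface of $\log x$, and paths of continuation may be moved across the nonzero poles of $V$. By evenness, $y_{-1}(x)=y_1(e^{i\pi}x)$.

On the half-line we also have $\varphi(e^{i\pi}x)=e^{i\pi(\ell_b+1)}\varphi(x)$. Thus $W(\varphi,y_1)=\varepsilon W(\varphi,y_{-1})$ with $\varepsilon=e^{i\pi\ell_b}$. On the line the origin is a regular point, so the solutions are single valued and $y^L_{\pm1}=y_{\mp1}$; we put $\varepsilon=1$. In the two cases we obtain
\begin{equation}
\cF=(\varepsilon-z)W(\varphi,y_{-1}),\qquad \cF=2i(z^2-1)s_0,
\end{equation}
respectively. The roots are constant, so all counting functions are linear.

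On the line, Eq.~(\ref{det}) becomes $s_0D=4\cos(\pi E/2)$. The zeros of the cosine are simple, which gives Eq.~(\ref{levels}). On the half-line it becomes $i\lambda s_0D=(q-\varepsilon)W(\varphi,y_{-1})$, so Eq.~(\ref{levels}) implies $D=0$. Conversely, at a level $\varphi$ is proportional to $y_0$, whence $W(\varphi,y_{-1})\ne0$. The right-hand side must then have a simple zero coming from $q-\varepsilon$, and $s_0\ne0$.
\end{proof}

\subsection{Ladder operators}

All the levels of a rational extension lie in one progression of step $4/d$. Any two of them can be joined by a single ladder operator; compare Refs.~\cite{mq14,cp,ggmm} for explicit constructions of such operators.

\begin{proposition}\label{ladder}
Let $H$ be a rational extension and $h\in(4/d)\Z$. There is a nonzero differential operator $B_h$ on $I$ with $[H,B_h]=hB_h$ and the following property. It maps the eigenfunction of energy $E$ to a nonzero eigenfunction if $E+h$ is a level, and to zero otherwise.
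\end{proposition}

\begin{proof}
Write $s_0(E+h)/s_0(E)=p(E)/r(E)$ in lowest terms, and apply Lemma~\ref{inter} with $H^\flat=H$. At a level $E$ the eigenfunction is $y_0(E)$, and $s_0(E)\ne0$. Hence $p(E)\ne0$ exactly when $s_0(E+h)\ne0$. By Eq.~(\ref{levels}), this says that $E+h$ is a level.
\end{proof}

\section{APPLICATION TO THE DEGENERACIES OF SEPARABLE SYSTEMS}

Consider
\begin{equation}
H=H_1+\cdots+H_n,\qquad H_i=-\frac{\partial^2}{\partial x_i^2}+V_i(x_i),\qquad n\ge2, \label{H}
\end{equation}
on a product of lines and half-lines. We denote by $\deg(E)$ the multiplicity of the level $E$. An integral of motion is a differential operator commuting with $H$.

\begin{theorem}
Let each $H_i$ be of oscillator type, with frequency $\omega_i$.
\begin{itemize}
\item[(i)] If some $H_i$ is not a rational extension, or if some ratio $\omega_i/\omega_j$ is irrational, then
\[
\deg(E)=O(E^{n-3/2+\delta})\qquad\text{for every }\delta>0 .
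\]
\item[(ii)] In all other cases $\limsup\deg(E)/E^{n-1}>0$. The Hamiltonian then has $2n-1$ algebraically independent integrals of motion, and there is an algebra of integrals that acts irreducibly on every eigenspace.
\end{itemize}
\end{theorem}

\subsection{Systems with small degeneracies}

We begin with $n=2$. After putting $H_1$ and $H_2$ in normal form, we have to count the solutions of
\begin{equation}
E+\omega E'=\Lambda,\qquad \omega=\omega_2/\omega_1, \label{pair}
\end{equation}
where $E$ is a level of $H_1$ and $E'$ is a level of $H_2$. Fix $\beta\in(1/2,1)$. We shall show that, in case (i), there are $O(\Lambda^\beta)$ solutions.

Only $O(\sqrt\Lambda)$ solutions have $\min(E,\Lambda-E)<\sqrt\Lambda$, and we discard them. Each remaining one gives a point of $\Z^2$ on one of the at most four curves
\begin{equation}
X=\nu_1(E),\qquad Y=\nu_2(E'),\qquad E'=(\Lambda-E)/\omega, \label{curve}
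\end{equation}
where $\nu_i$ is a counting function of $H_i$. By Eq.~(\ref{nu}) each curve is a graph, and
\begin{equation}
\frac{d^2Y}{dX^2}=\frac{\Delta_\Lambda(E)}{\omega\,\nu_1'(E)^3},\qquad
\Delta_\Lambda(E)=\nu_1''(E)\nu_2'(E')+\omega^{-1}\nu_1'(E)\nu_2''(E'). \label{curv}
\end{equation}
The central step is a bound on the number of inflection points.

\begin{lemma}\label{infl}
Suppose that $H_1$ is not a rational extension. There is a constant $K$ such that $\Delta_\Lambda$ has $O(\Lambda^\beta)$ zeros in $[K,\Lambda/2]$ as $\Lambda\to\infty$.
\end{lemma}

\begin{proof}
Let $F_i$ be the polynomial (\ref{Fas}) of $H_i$, of degree $d_i$, and put $J_i=z\,\partial_zF_i$. Differentiate $F_i(e^{i\theta},E)=0$ twice. This shows that $J_i\nu_i'$ and $J_i^3\nu_i''$ are polynomials in the root $e^{i\theta}$, the coefficients of $F_i$, and their first two derivatives. Hence $J_1^3J_2^3\Delta_\Lambda$ is a polynomial in the same data for $i=1,2$.

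Take its product over all pairs of roots, and multiply by a sufficiently high power of the leading coefficients of $F_1$ and $F_2$. The result, $\mathcal R_\Lambda(E)$, is symmetric in each set of roots. It is therefore a fixed polynomial in the coefficients of $F_1(\cdot,E)$ and $F_2(\cdot,E')$ and in their first two derivatives. So it is holomorphic in $S\cap\{|E-R|<4\Lambda/5\}$, where $S$ is the sector of Lemma~\ref{zeros} and $R$ is large and fixed. Put $K=R+1$. Every zero of $\Delta_\Lambda$ in $[K,\Lambda/2]$ is a zero of $\mathcal R_\Lambda$.

For $|E|\le9\Lambda/10$, the point $E'$ lies in the right half-plane, $|E'|\ge c\Lambda$, and
\begin{equation}
|\operatorname{Im}\sqrt{E'}|\le\bigl|\sqrt{E'}-\sqrt{\Lambda/\omega}\bigr|\le\frac{|E|}{\sqrt{\omega\Lambda}}\le C|E|^{1/2}. \label{slow}
\end{equation}
Equation~(\ref{Fas}) and Cauchy's estimates thus give $|\mathcal R_\Lambda(E)|\le Ce^{C|E|^{1/2}}$ in the above domain, with $C$ \emph{independent of $\Lambda$}.

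If the lemma were false, there would be a sequence $\Lambda\to\infty$ along which the number of zeros, divided by $\Lambda^\beta$, tends to infinity. By Lemma~\ref{zeros}, $\mathcal R_\Lambda\to0$ locally uniformly along this sequence.

On the other hand, Eqs.~(\ref{Fas}) and (\ref{slow}) show that, along a subsequence,
\[
F_2(z,E')\longrightarrow e^{-i\chi_*}z^{d_2}-e^{i\chi_*}
\]
locally uniformly in $E$, where $\chi_*$ is a real constant. The limit has simple nonzero roots that do not depend on $E$. In the limit of $\mathcal R_\Lambda$ we may therefore put $\nu_2'=1/4$ and $\nu_2''=0$. For large real $E$ this limit is a nonvanishing function times $\prod(\nu_1'')^{d_2}$, the product running over the counting functions of $H_1$. Since the limit is zero and these functions are analytic, one of them satisfies $\nu_1''\equiv0$. This contradicts Proposition~\ref{flat}.
\end{proof}

The next lemma is Jarn\'{\i}k's area argument \cite{jarnik}.

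\begin{lemma}\label{lattice}
Let $g$ be a $C^2$ function on an interval of length $l$. If $|g''|\le M$ and $g''$ has at most $\mathcal N$ zeros, then the graph of $g$ contains at most $2(\mathcal N+1)+lM^{1/3}$ lattice points.
\end{lemma}

\begin{proof}
Cut the interval at the zeros of $g''$. Three lattice points on one piece, with abscissas $X_1<X_2<X_3$, are not collinear, so they span a triangle of area at least $1/2$. This area equals
\[
\tfrac14|g''(\xi)|(X_2-X_1)(X_3-X_2)(X_3-X_1)\le M(X_3-X_1)^3/16
\]
for some $\xi$. Hence $X_3-X_1\ge2M^{-1/3}$, and a piece of length $l'$ carries at most $2+l'M^{1/3}$ lattice points.
\end{proof}

\begin{proof}[Proof of part (i) of the theorem]
Let $n=2$. If both constituents are rational extensions, the levels of each differ by even integers. For irrational $\omega$, Eq.~(\ref{pair}) then has at most one solution.

Otherwise we may suppose that $H_1$ is not a rational extension. We claim that $\Delta_\Lambda$ has $O(\Lambda^\beta)$ zeros in $[\sqrt\Lambda,\Lambda-\sqrt\Lambda]$. If $H_2$ is not a rational extension either, apply Lemma~\ref{infl} to $E\le\Lambda/2$, and apply it with the two constituents exchanged to $E\ge\Lambda/2$. If $H_2$ is a rational extension, then $\Delta_\Lambda=\nu_1''/4$ does not depend on $\Lambda$, and Lemma~\ref{infl} at $2\Lambda$ proves the claim.

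Now divide each curve (\ref{curve}) into $O(\log\Lambda)$ arcs on which $T\le\min(E,\Lambda-E)\le2T$, with $T=2^j\sqrt\Lambda$. On such an arc $X$ ranges over an interval of length $O(T)$. By Eqs.~(\ref{nu}) and (\ref{curv}), $d^2Y/dX^2=O(T^{-3/2}\log^2\Lambda)$ there. Summing Lemma~\ref{lattice} over the arcs bounds the number of lattice points by
\[
O(\Lambda^\beta+\log\Lambda)+\sum_TO\bigl(T^{1/2}\log^{2/3}\Lambda\bigr)=O(\Lambda^\beta).
\]
Since $\beta>1/2$ is arbitrary, this proves (i) for $n=2$.

For general $n$, some pair of constituents satisfies the hypothesis of (i). In a state of energy $E$, the levels of the other $n-2$ constituents can be chosen in $O(E^{n-2})$ ways. Each choice fixes the energy of the pair, which is at most $E+C$, and so leaves $O(E^\beta)$ possibilities.
\end{proof}

\subsection{Superintegrable systems}

\begin{proof}[Proof of part (ii) of the theorem]
We return to the original energy units. By Eq.~(\ref{levels}), the levels of $H_i$ lie in a progression of step $\tau_i=4\omega_i/d_i$ and include all its large terms. The $\tau_i$ are commensurate, so all the levels of $H$ lie in a single progression. Below $E$ there are at least $cE^n$ states and $O(E)$ levels, which proves the first assertion.

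Let $B^{(i)}_h$, $h\in\tau_i\Z$, be the ladder operators of Proposition~\ref{ladder} for $H_i$. The operators $H_1,\ldots,H_n$ and
\begin{equation}
B^{(1)}_{h_1}B^{(2)}_{h_2}\cdots B^{(n)}_{h_n},\qquad h_1+\cdots+h_n=0, \label{int}
\end{equation}
commute with $H$ and preserve its eigenspaces. An eigenspace has a basis of product states, labelled by the levels $(E_1,\ldots,E_n)$ of the constituents. Polynomials in the $H_i$ project onto the individual basis vectors. The operator (\ref{int}) with $h_i=E_i'-E_i$ maps the vector $(E_1,\ldots,E_n)$ to a nonzero multiple of $(E_1',\ldots,E_n')$. The algebra generated by these integrals therefore restricts to the full matrix algebra on each eigenspace.

Finally, as in Ref.~\cite{marquette}, take a positive common multiple $h$ of the $\tau_i$ and put $X_j=B_h^{(1)}B^{(j)}_{-h}$ for $j=2,\ldots,n$. We show that the ordered monomials
\[
H_1^{a_1}\cdots H_n^{a_n}X_2^{b_2}\cdots X_n^{b_n}
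\]
are linearly independent. For $j\ge2$ such a monomial is an eigenvector of $[H_j,\cdot\,]$ with eigenvalue $-b_jh$, so a linear relation splits according to $(b_2,\ldots,b_n)$. Differential operators with analytic coefficients form a ring without zero divisors, so each part reduces to a polynomial relation among $H_1,\ldots,H_n$. Principal symbols show that such a relation is trivial.
\end{proof}

For potentials without real poles, the assumption of quadratic growth can be removed at the price of a larger exponent.

\begin{corollary}
In Eq.~(\ref{H}), let the $V_i$ be real rational functions without real poles that tend to $+\infty$ as $x_i\to\pm\infty$. Then $\deg(E)=O(E^{n-5/4})$, unless all the $H_i$ are rational extensions with commensurate frequencies.
\end{corollary}

\begin{proof}
If all the $V_i$ grow quadratically, apply the theorem. Otherwise one of them grows at least as $x^4$ and has $O(E^{3/4})$ levels below $E$, by Weyl's law. Each of the others has $O(E)$ such levels. A state of given energy is determined by the levels of any $n-1$ constituents, and we include the steep one among them.
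\end{proof}

As an illustration, consider the planar family
\begin{equation}
V=x^2+\frac{2g(x^2-a^2)}{(x^2+a^2)^2}+\omega^2y^2,\qquad a>0,\quad g\ne0,\quad\omega>0 .
\end{equation}
A rational extension has trivial monodromy at its nonzero poles. By the criterion of Duistermaat and Gr\"unbaum \cite{dg}, at $x=ia$ this requires $g=j(j+1)$ with $j$ a positive integer, and the vanishing of the Laurent coefficients of orders $1,3,\ldots,2j-1$. The first of these vanishes only for $g=8a^4$, and the third never does. Hence $g=2$ and $a^2=1/2$. For all other values of $(g,a)$, and for irrational $\omega$, we conclude that $\deg(E)=O(E^{1/2+\delta})$.

The exceptional values with $\omega=1$ give, up to a constant, the $m=2$ system of Ref.~\cite{mq13}. Its sixfold level was decomposed there into representations of dimensions $3$, $2$ and $1$. Under the integrals of part (ii), this level, like every other, is irreducible.

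\section{CONCLUSION}

For separable Hamiltonians of oscillator type, we have shown that degeneracy beyond the order $E^{n-3/2+\delta}$ occurs only for sums of rational extensions with commensurate frequencies. These sums are maximally superintegrable, and their integrals connect all the states of each level. Within this class, a large degeneracy thus reveals a hidden symmetry and is completely explained by it.

The hypothesis at infinity cannot be omitted from the classification. Mielnik's potentials \cite{mielnik} are analytic on the real line and have the oscillator spectrum, but they are not rational extensions. We do not know the best exponent in part (i). It is at least $n-2$, as one sees by adding an arbitrary constituent to $n-1$ equal oscillators. In the plane, the value $1/2$ enters twice, through Lemmas~\ref{infl} and~\ref{lattice}, so an improvement would have to refine both steps.

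The proof uses cartesian separation in an essential way. It remains open whether a similar gap holds for systems separable in polar coordinates, or for rational potentials that do not separate at all.

\end{document}
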